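\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
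\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\bH}{\mathbf{H}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\msG}{\mathscr{G}}
\newcommand{\hl}{\hat{\lambda}}
\newcommand{\spec}{\operatorname{spec}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\weak}{\stackrel{\mathrm{weakly}}{\longrightarrow}}
\newcommand{\mom}[2]{\lvert\!\lvert\!\lvert #1\rvert\!\rvert\!\rvert_{#2}}
\newcommand{\mycase}[1]{\par\vspace{.5em}\noindent\underline{#1:}\hspace{.5em}}
\newcommand{\topic}[1]{\par\vspace{.5em}{\bf #1}\ }

\title{First-order expansions and exact bias for the spectra of graph Laplacians on manifolds down to the connectivity scale}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
For $n$ i.i.d.\ points with a smooth density on a closed $d$-dimensional submanifold of Euclidean space, we obtain first-order expansions for the eigenvalues and eigenspaces of normalized and unnormalized graph Laplacians with squared bandwidth $\e$. The expansions hold for $n\e^{d/2}\ge C\log n$, which is the optimal range for compactly supported kernels, and they describe each eigenvalue in a multiple cluster. We identify a sampling bias of exact order $1/(n\e^{d/2})$ and compute its constant. Consequences include limit theorems throughout this range, the exact condition for centering at the population eigenvalues, and an asymptotically efficient $\sqrt n$-consistent eigenvalue estimator on an unknown manifold of any dimension.
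\end{abstract}

\tableofcontents

\section{Introduction}

Laplacian eigenmaps \citep{BN03}, diffusion maps \citep{CL06} and spectral clustering \citep{vL07} all work with the bottom of the spectrum of a graph Laplacian. If $n$ points are drawn from a $d$-dimensional manifold and joined at distances of order $\sqrt\e$, this part of the spectrum approaches that of a weighted Laplace--Beltrami operator. A typical point has about
\[
N=n\e^{d/2}
\]
neighbors, and the graph becomes connected when $N$ is of order $\log n$.

Convergence rates have been studied extensively \citep{GGHS20,CG22,CW22,GLV25}. Most recently, \citet{Div26} bounded the stochastic error of a simple eigenvalue by $N^{-1/2}$ for $N\ge C\log n$, for a differently normalized Laplacian on a large class of metric measure spaces. On manifolds, these works lead at best to the rate $n^{-2/(d+4)}$. \citet{CD25} showed that $n^{-1/2}$ is attainable for smooth densities when the manifold is known, and conjectured that a smooth unknown manifold allows the same rate. For Poisson clouds of fixed intensity in Euclidean domains, \citet{AV23} proved convergence rates towards a homogenized operator.

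The available limit theorems need much denser graphs. \citet{LGLS25} proved asymptotic normality of simple eigenvalues of the unnormalized Laplacian, centered at their means, when $n\e^{d/2+2}\gg\log^2n$. They left open the cases of smaller bandwidths and of multiple eigenvalues. Our starting point is the work of \citet{BP26} on the normalized Laplacian with Gaussian kernel and uniform sampling. They expand the sum of the eigenvalues in a cluster when $n\e^{d/2+2}\ge C\log(1/\e)$, with a remainder of order
\begin{equation}\label{eq:old}
\frac{\e^{5/6}\log(1/\e)}{\sqrt n}+\frac{\log(1/\e)}{n\e^{d/2+2}},
\end{equation}
and they deduce weak convergence when $n\e^{d+4}\gg\log^2(1/\e)$. Neither paper can center its limit theorem at the true eigenvalue.

Our main contribution is an expansion that holds for $N\ge C\log n$. It covers both normalizations, every smooth positive density, and every non-increasing kernel with exponential decay. Its remainder, of order $\e n^{-1/2}+(n\e^{d/4})^{-1}$, is $o(n^{-1/2})$ throughout this range as $\e\to0$. We also determine the sampling bias, which is asymptotic to an explicit negative constant divided by $N$. Since the remaining, deterministic bias has an expansion in powers of $\e$, extrapolation in the bandwidth gives an efficient estimator in every dimension.

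A multiple eigenvalue is handled through a small random matrix whose spectrum approximates the entire cluster. This matters on spheres, where the first-order term of the cluster sum vanishes identically. The individual eigenvalues still fluctuate at scale $n^{-1/2}$, and their limit need not be Gaussian. For Gram matrices with a fixed kernel, expansions of this type are given by \citet{BP26b}.

Technically, we combine a leave-one-out argument, as in \citet{LGLS25}, with a negative Sobolev bound on the consistency error, an idea from \citet{GLV25} that is also used by \citet{Div26}. The key addition is an $L^q$ gradient estimate on the graph that is valid for $N\ge C\log n$. It takes the place of the Lipschitz estimates of \citet{CGL22}, which need $n\e^{d/2+2}$ to be large. We prove it by perturbation from the population operator, following the principle of \citet{Mey63}. Controlling martingale increments by such estimates is an established method in stochastic homogenization \citep{NS98,BSW14}; see \citet{Due21} for eigenvalue fluctuations in that setting.

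Section~\ref{sec:prelim} collects notation and standard tools, and Section~\ref{sec:main} states the results. The proofs occupy Sections~\ref{sec:smooth}--\ref{sec:graph}, with the computation of the bias constant placed in Appendix~\ref{app:bias}.

\section{Preliminaries}\label{sec:prelim}

\topic{Basic notation.}
We write $|\cdot|$ for the Euclidean norm of a vector and the operator norm of a matrix. The vector $\spec(B)$ lists the eigenvalues of a symmetric matrix $B$ in non-decreasing order. The exponent conjugate to $q$ is $q'$. For a random element $Z$ we put $\mom{Z}{q}=(\E|Z|^q)^{1/q}$.

\topic{Measures.}
The sample has law $\P$ and empirical measure $\P_n$, and $\P f=\int f\,d\P$. The norm of $L^q(\nu)$ is $\|\cdot\|_{q,\nu}$, and $\langle f,g\rangle_\nu=\int fg\,d\nu$ is bilinear also for complex functions. We omit $\nu$ when $\nu=\P$. We identify $L^2(\P_n)$ with $\R^n$. The $\P$-Brownian bridge $\msG_\P$ is the centered Gaussian process with covariance $\P(fg)-\P f\,\P g$; it acts entrywise on matrices.

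\topic{Moment inequalities.}
Let $q\ge2$. Bernstein's inequality gives
\begin{equation}\label{eq:bern}
\mom{(\P_n-\P)f}{q}\le C_q\big(n^{-1/2}\|f\|_2+n^{-1}\sup|f|\big).
\end{equation}
If $U$ is a function of independent variables $X_1,\dots,X_n$ and $U_i$ does not depend on $X_i$, then
\begin{equation}\label{eq:burk}
\mom{U-\E U}{q}^2\le C_q\sum_{i=1}^n\mom{U-U_i}{q}^2 .
\end{equation}
This follows from the Burkholder and Minkowski inequalities, since the $i$-th Doob martingale increments of $U$ and $U-U_i$ coincide.

\topic{Sobolev spaces.}
Let $\M$ be a closed Riemannian manifold and $1<q<\infty$. The spaces $W^{s,q}$ on $\M$ form a complex interpolation scale, and the dual of $W^{s,q}$ is $W^{-s,q'}$. Let $\cL=-a\operatorname{div}(b\nabla\,\cdot)$ with $a,b$ smooth and positive. Then $1+\cL:W^{s+2,q}\to W^{s,q}$ is an isomorphism. For $0<\tau\le1$, the operator $\bH=\exp(-\tau^2\cL)$ is Markov and symmetric with respect to $a^{-1}d\mathrm{vol}$, and
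\begin{equation}\label{eq:heat}
\|\bH f\|_{W^{s',q}}\le C\tau^{s-s'}\|f\|_{W^{s,q}}\quad(0\le s\le s'\le4),\qquad
\|f-\bH f\|_{L^q}\le C\tau\|f\|_{W^{1,q}};
\end{equation}
see \citet[Chapters 13 and 15]{Tay11}. For $f\in W^{1,q}$ there is $g\ge0$ with $\|g\|_{L^q}\le C\|f\|_{W^{1,q}}$ such that, outside a null set,
\begin{equation}\label{eq:haj}
|f(x)-f(y)|\le|x-y|\,(g(x)+g(y));
\end{equation}
see \citet{Haj96}. Here $\M$ is embedded in Euclidean space and $|x-y|$ is the ambient distance.

\section{Main results}\label{sec:main}

\subsection{Setting}

\begin{assumption}\label{ass}
$\M$ is a closed smooth $d$-dimensional submanifold of $\R^D$. The points $X_1,\dots,X_n$ are i.i.d.\ with law $\P=p\,d\mathrm{vol}$, where $p$ is smooth and positive. The profile $\eta:[0,\infty)\to[0,\infty)$ is non-increasing, satisfies $\eta(s)\le C\exp(-cs)$ for some $C,c>0$, and is scaled so that
\[
\int_{\R^d}\eta(|\zeta|)\,d\zeta=1,\qquad\int_{\R^d}\eta(|\zeta|)\,\zeta_1^2\,d\zeta=2 .
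\]
\end{assumption}

This covers the Gaussian profile $(4\pi)^{-d/2}\exp(-s^2/4)$ and, after rescaling, the $0$--$1$ kernel. We also regard $\eta$ as a radial function on $\R^d$. Put
\[
h=\sqrt\e,\qquad N=nh^d,\qquad\fg(x,y)=h^{-d}\eta(|x-y|/h).
\]
For a finite signed measure $\nu$ on $\M$, define
\[
\rho_\nu(x)=\int\fg(x,y)\,d\nu(y),\qquad L_\nu v(x)=\frac1\e\int\fg(x,y)\,(v(x)-v(y))\,d\nu(y).
\]
Fix $\alpha\in\{0,1\}$. The graph Laplacian on $L^2(\P_n)$, its smoothed version on $L^2(\P)$, and the limit operator are
\[
\hat L_{n,\e}=\rho_{\P_n}^{-\alpha/2}L_{\P_n}\rho_{\P_n}^{-\alpha/2},\qquad
\bL_\e=\rho_\P^{-\alpha/2}L_\P\,\rho_\P^{-\alpha/2},\qquad
\cL=-p^{-1-\alpha}\operatorname{div}(p^2\nabla\,\cdot).
\]
The choice $\alpha=0$ gives the unnormalized Laplacian and $\alpha=1$ the symmetrically normalized one. The setting of \citet{BP26} is $\alpha=1$, $p\equiv1$ and $\eta$ Gaussian.

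The min--max values of the three operators, in non-decreasing order, are $\hl_{k,n,\e}$, $\lambda_{k,\e}$ and $\lambda_k$. Let $\hat\varphi_{k,n,\e}$ be orthonormal eigenvectors of $\hat L_{n,\e}$. Let $u_k$ be real eigenfunctions of $\cL$, orthonormal with respect to $\fm=p^\alpha\P$, so that the $\phi_k=p^{\alpha/2}u_k$ are orthonormal in $L^2(\P)$.

We fix an eigenvalue $\lambda$ of $\cL$, of any multiplicity. Let $\cJ=\{k:\lambda_k=\lambda\}$, and let $\gamma$ be the distance from $\lambda$ to the rest of the spectrum. Constants may depend on $\M$, $p$, $\eta$, $\lambda$ and the exponent $q$, but not on $n\ge2$ or $\e$.

\subsection{First-order expansions of eigenvalues}

The first-order term is the empirical fluctuation of the matrix-valued function
\[
\Psi=\Big(2p\,\nabla u_k\cdot\nabla u_{k'}-(1+\alpha)\lambda\,p^\alpha u_ku_{k'}\Big)_{k,k'\in\cJ}.
\]
If $\alpha=1$ and $p\equiv1$, then $\tr\Psi=-\sum_{k\in\cJ}\cL(\phi_k^2)$, which is the function found by \citet{BP26}.

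To define the centering, let $\chi_\ell(s)=(s-\lambda)^\ell\,\one\{|s-\lambda|<\gamma/2\}$ for $\ell=0,1$, and set
\[
\hat S_\ell=\big(\langle\phi_k,\chi_\ell(\hat L_{n,\e})\phi_{k'}\rangle_{\P_n}\big)_{k,k'\in\cJ},\qquad
S_\ell=\big(\langle\phi_k,\chi_\ell(\bL_\e)\phi_{k'}\rangle\big)_{k,k'\in\cJ}.
\]
With $\cB(S,S')=\lambda I+S^{-1/2}S'S^{-1/2}$, we introduce the deterministic symmetric matrices
\[
B_{n,\e}=\cB(\E\hat S_0,\E\hat S_1),\qquad B_\e=\cB(S_0,S_1).
\]
The proofs of the results below are completed in Section~\ref{sec:final}.

\begin{theorem}\label{thm:eigval}
For every $q\ge2$ there exist $\e_0$, $C$, $C'$ such that the following holds if $\e<\e_0$ and $n\e^{d/2}\ge C'\log n$. The matrices $B_{n,\e}$ and $B_\e$ are well defined, and
\begin{equation}\label{eq:main}
\mom{\,(\hl_{k,n,\e})_{k\in\cJ}-\spec\big(B_{n,\e}+(\P_n-\P)\Psi\big)\,}{q}\le C\Big(\frac{\e}{\sqrt n}+\frac1{n\e^{d/4}}\Big).
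\end{equation}
Moreover,
\begin{equation}\label{eq:main2}
|B_{n,\e}-B_\e|\le\frac{C}{n\e^{d/2}},\qquad\spec(B_\e)=(\lambda_{k,\e})_{k\in\cJ},\qquad|B_\e-\lambda I|\le C\e .
\end{equation}
\end{theorem}

The first bound in \eqref{eq:main2} is sharp. With $\hat\eta(\theta)=\int\eta(\zeta)\exp(-\mathrm i\theta\cdot\zeta)\,d\zeta$, put
\[
\kappa=\frac1{d(2\pi)^d}\int_{\R^d}\frac{|\nabla\hat\eta|^2}{1-\hat\eta}\,d\theta,\qquad
\Upsilon=\Big(\int\big(\kappa\,\nabla u_k\cdot\nabla u_{k'}+\alpha\,\eta(0)\,\lambda\,u_ku_{k'}\big)\,d\P\Big)_{k,k'\in\cJ}.
\]
We have $0<\kappa<\infty$, because the integrand is bounded near $0$ and $\nabla\hat\eta\in L^2$. Thus $\Upsilon$ is positive definite when $\lambda>0$.

\begin{theorem}\label{thm:bias}
If $\e\to0$ and $n\e^{d/2}/\log n\to\infty$, then $n\e^{d/2}\,(B_{n,\e}-B_\e)\to-\Upsilon$.
\end{theorem}

\begin{remark}
Taking traces in Theorem~\ref{thm:eigval} gives
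\begin{equation}\label{eq:trace}
\mom{\,\textstyle\sum_{k\in\cJ}(\hl_{k,n,\e}-\lambda_{k,\e})-(\P_n-\P)\tr\Psi\,}{q}\le C\Big(\frac\e{\sqrt n}+\frac1{n\e^{d/2}}\Big).
\end{equation}
Compared with \eqref{eq:old}, the second term is smaller by the factor $\e^2/\log(1/\e)$, and Theorem~\ref{thm:bias} shows that it cannot be reduced further. In the setting of \citet{BP26} we have $\hat\eta=\exp(-|\theta|^2)$. Expanding $(1-\hat\eta)^{-1}$ in a geometric series gives $\kappa=2(4\pi)^{-d/2}\sum_{i\ge2}i^{-1-d/2}$, and hence
\[
\Upsilon=\frac{2\zeta_{\mathrm R}(1+d/2)-1}{(4\pi)^{d/2}}\;\lambda I,
\]
where $\zeta_{\mathrm R}$ is the Riemann zeta function.
\end{remark}

\begin{remark}
If $\eta$ has compact support and $\lambda>0$, the condition on $n\e^{d/2}$ is optimal up to the value of $C'$. When $N\le c\log n$ with $c$ small, the usual second-moment count of isolated vertices \citep{Pen03} shows that their number tends to infinity in probability. Every fixed eigenvalue is then zero with probability tending to one.
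\end{remark}

\begin{corollary}\label{cor:weak}
Let $\e\to0$ and $n\e^{d/2}/\log n\to\infty$.
\begin{enumerate}[(a)]
\item Jointly over any finite set of distinct eigenvalues of $\cL$,
\[
\sqrt n\sum_{k\in\cJ}(\hl_{k,n,\e}-\E\hl_{k,n,\e})\weak\msG_\P(\tr\Psi).
\]
\item If $\sqrt n\,(B_{n,\e}-b_nI)\to B$ for some real numbers $b_n$, then
\[
\sqrt n\,(\hl_{k,n,\e}-b_n)_{k\in\cJ}\weak\spec(B+\msG_\P\Psi).
\]
\item For $\lambda>0$, the convergence in (a) holds with $\lambda_{k,\e}$ in place of $\E\hl_{k,n,\e}$ if and only if $n\e^d\to\infty$.
\item Let $\lambda>0$ and $\sqrt n\,\e\to0$. If $d=1$ and $n\e\to\infty$, the convergence in (a) holds with $\lambda$ in place of $\E\hl_{k,n,\e}$. If $d\ge2$, then $\sqrt n\sum_{k\in\cJ}(\hl_{k,n,\e}-\lambda)\to-\infty$ in probability.
\end{enumerate}
\end{corollary}

\begin{remark}
Let $\M$ be a circle of length one, $p\equiv1$ and $\lambda=(2\pi l)^2>0$. By rotation invariance, $B_{n,\e}=b_nI$ for some $b_n$. In the cosine--sine basis,
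\[
\Psi(x)=(1-\alpha)\lambda I-(3+\alpha)\lambda\begin{pmatrix}\cos4\pi lx&\sin4\pi lx\\ \sin4\pi lx&-\cos4\pi lx\end{pmatrix}.
\]
The limit in (b) is therefore $2^{-1/2}(3+\alpha)\lambda\,(-|Z|,|Z|)$, with $Z$ standard normal in $\R^2$. So asymptotic normality can fail without an eigengap, which answers a question of \citet{LGLS25}. The same paper singles out $\sqrt n\,\e\to0$, and hence $d\le3$, as the regime where centering at $\lambda$ might be possible. Part (d) shows that in this regime it is possible only for $d=1$.
\end{remark}

Richardson extrapolation removes this restriction on the dimension. Put
\[
s=\lfloor d/2\rfloor+1,\qquad\e_n=n^{-2/(2s+d)},\qquad\tilde\lambda_k=\sum_{i=1}^s(-1)^{i-1}\binom si\,\hl_{k,n,i\e_n}.
\]
The only information about $\M$ used by this estimator is its dimension.

\begin{corollary}\label{cor:rate}
For every $q\ge2$, every $k\in\cJ$ and all large $n$,
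\[
\mom{\hl_{k,n,\e}-\lambda}{q}\le C\big(n^{-1/2}+n^{-2/(d+2)}\big)\quad\text{if }\e=n^{-2/(d+2)},\qquad
\mom{\tilde\lambda_k-\lambda}{q}\le Cn^{-1/2}.
\]
Moreover, $\mom{\sum_{k\in\cJ}(\tilde\lambda_k-\lambda)-(\P_n-\P)\tr\Psi}{q}=o(n^{-1/2})$. In particular,
\[
\sqrt n\sum_{k\in\cJ}(\tilde\lambda_k-\lambda)\weak\msG_\P(\tr\Psi).
\]
\end{corollary}

\begin{remark}
Perturbing the forms $\int|\nabla u|^2p^2\,d\mathrm{vol}$ and $\int u^2p^{1+\alpha}\,d\mathrm{vol}$ shows that the derivative of $\sum_{k\in\cJ}\lambda_k$ along the path $p(1+\tau f)$, with $\P f=0$, is $\P(f\tr\Psi)$. Thus $\tr\Psi-\P\tr\Psi$ is the efficient influence function even when $\M$ is known, and $\sum_{k\in\cJ}\tilde\lambda_k$ is asymptotically efficient. This answers the question on unknown manifolds in Remark~3.8 of \citet{BP26}, for the extrapolated estimator. For $\alpha=1$ it also gives the eigenvalue rate conjectured by \citet{CD25}, at each fixed smooth $(\M,p)$. There is no conflict with the lower bound $n^{-2/(d+4)}$ of \citet{GLV25}, whose loss includes the $H^1$ error of the eigenfunction.
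\end{remark}

\subsection{First-order expansions of eigenvectors}

The alignment of the empirical and limiting eigenspaces is described by $\hat V^\top\hat V$, where
\[
\hat V=\big(\langle\hat\varphi_{k,n,\e},\phi_{k'}\rangle_{\P_n}\big)_{k,k'\in\cJ}.
\]
Its trace is the statistic studied by \citet{BP26}. Let $\Phi=(\phi_k\phi_{k'})_{k,k'\in\cJ}$.

\begin{theorem}\label{thm:eigvec}
Under the conditions of Theorem~\ref{thm:eigval},
\[
\mom{\hat V^\top\hat V-\E\hat V^\top\hat V-(\P_n-\P)\Phi}{q}\le C\Big(\frac\e{\sqrt n}+\frac1{n\e^{d/4}}\Big),\qquad
|\E\hat V^\top\hat V-I|\le C\Big(\e^2+\frac1{n\e^{d/2}}\Big).
\]
In particular, $\sqrt n\,(\hat V^\top\hat V-\E\hat V^\top\hat V)\weak\msG_\P\Phi$ as $\e\to0$ in this range.
\end{theorem}

\subsection{Discussion}

\topic{Kernels of unbounded support.}
With a Gaussian kernel the graph is always connected. We do not know whether $N\to\infty$ alone suffices in that case for $d\ge2$. Our proof needs the sample to be evenly spread at scale $h$ everywhere on $\M$.

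\topic{Smoothness and tails.}
We assume a smooth density, whereas \citet{LGLS25} need only H\"older continuous second derivatives. We bound every moment of the remainder, which gives tail bounds with a factor $\tau^{-1/q}$ at level $\tau$. We do not recover the logarithmic dependence on $\tau$ that \citet{BP26} obtain in their range of bandwidths, and we do not track how the constants depend on $(\M,p)$.

\subsection{Outline of proofs}

Everything is derived from one scalar functional of a measure. Let $\cC$ be the circle $|z-\lambda|=\gamma/2$. Fix $z\in\cC$ and a unit vector $c\in\R^{\cJ}$, and put
\[
u=\sum_{k\in\cJ}c_ku_k,\qquad\phi=p^{\alpha/2}u,\qquad t=\frac1{\lambda-z},\qquad\bQ_\nu=L_\nu-z\rho_\nu^\alpha .
\]
All bounds will be uniform in $z$ and $c$. When $\bQ_\nu$ is invertible on $L^2(\nu)$, define
\[
G(\nu)=\langle\rho_\nu^{\alpha/2}\phi,\bQ_\nu^{-1}\rho_\nu^{\alpha/2}\phi\rangle_\nu .
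\]
Then $G(\P_n)=\langle\phi,(\hat L_{n,\e}-z)^{-1}\phi\rangle_{\P_n}$. If $\cC$ avoids the spectrum of $\hat L_{n,\e}$, it follows that
\begin{equation}\label{eq:contour}
c^\top\hat S_\ell\,c=-\frac1{2\pi\mathrm i}\oint_\cC(z-\lambda)^\ell\,G(\P_n)\,dz,
\end{equation}
and the same formula links $S_\ell$ to $G(\P)$. We also use
\begin{gather*}
\cE_\nu(v,w)=\langle L_\nu v,w\rangle_\nu=\frac1{2\e}\iint\fg(x,y)(v(x)-v(y))(w(x)-w(y))\,d\nu(x)\,d\nu(y),\\
J_\nu(w)=2\langle\rho_\nu^{\alpha/2}\phi,w\rangle_\nu-\langle\bQ_\nu w,w\rangle_\nu .
\end{gather*}
Completing the square gives, for every $w$,
\begin{equation}\label{eq:square}
G(\nu)=J_\nu(w)+\langle r,\bQ_\nu^{-1}r\rangle_\nu,\qquad r=\rho_\nu^{\alpha/2}\phi-\bQ_\nu w .
\end{equation}

Section~\ref{sec:smooth} proves an $L^q$ gradient estimate for $\bQ_\P$. Section~\ref{sec:balanced} transfers it to every measure that is evenly spread at scale $h$, and bounds the residual $r$ of the population solution. Section~\ref{sec:graph} applies \eqref{eq:square} twice. Taking for $w$ the solution with one point removed gives the fluctuations, and taking the population solution gives the bias.

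From now on $\e$ is sufficiently small. We fix an envelope $\omega(x,y)=h^{-d}\exp(-c_0|x-y|/h)$, with $c_0>0$ so small that $\fg(x,y)(1+|x-y|/h)^2\le C\omega(x,y)$. It satisfies
\begin{equation}\label{eq:env}
\sup_x\int\omega(x,y)(1+|x-y|/h)^2\,d\P(y)\le C .
\end{equation}

\section{Spectral convergence of smoothed graph Laplacians}\label{sec:smooth}

\subsection{Consistency}

Let $Kf=\int\fg(\cdot,y)f(y)\,d\P(y)$ and $A=p^{-\alpha}L_\P$. Both $A$ and $\cL$ are symmetric with respect to $\fm$.

\begin{lemma}\label{lem:cons}
The following hold.
\begin{enumerate}[(a)]
\item For smooth $f$, the functions $Kf$ and $L_\P f$ have asymptotic expansions to all orders in powers of $\e$, in the supremum norm. The coefficients are smooth differential operators applied to $f$, and the leading terms are $pf$ and $p^\alpha\cL f$.
\item For $1<q<\infty$ and $0\le s\le4$,
\[
\|Af\|_q\le C\|f\|_{W^{2,q}},\qquad\|(A-\cL)f\|_{W^{s-4,q}}\le C\e\|f\|_{W^{s,q}}.
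\]
\end{enumerate}
\end{lemma}

\begin{proof}
We have $|\Exp_xw-x|^2=|w|^2+O(|w|^4)$. By Taylor's formula this equals $w^\top H(x,w)w$, with $H$ smooth, symmetric and equal to $I+O(|w|^2)$. Inverting $w\mapsto H^{1/2}w$ gives charts $\Theta_x$, smooth in $x$, from a ball $\{|\zeta|<r_0\}$ in $T_x\M$ onto $\{y\in\M:|y-x|<r_0\}$. They satisfy
\begin{equation}\label{eq:chart}
|\Theta_x(\zeta)-x|=|\zeta|,\qquad\Theta_x(\zeta)=\Exp_x(\zeta+O(|\zeta|^3)).
\end{equation}
In this chart $\P$ has density $P_x(\zeta)=p(x)+\nabla p(x)\cdot\zeta+O(|\zeta|^2)$. Up to an operator of norm $O(\exp(-c/h))$ on each $L^q$,
\[
L_\P f(x)=\frac1\e\int_{|h\zeta|<r_0}\eta(\zeta)\,\big(f(x)-f(\Theta_x(h\zeta))\big)\,P_x(h\zeta)\,d\zeta ,
\]
and there is a similar formula for $Kf$. Expand the integrands in $h\zeta$. Terms of odd degree integrate to zero. The terms of degree two in $L_\P f$ give $-p\operatorname{div}\nabla f-2\nabla p\cdot\nabla f=p^\alpha\cL f$. This proves (a).

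For (b), stop the expansion at degree two or four and use the integral form of the remainder. In a local frame and for $r_0$ small, $x\mapsto\Theta_x(\zeta)$ is injective with Jacobian bounded below. Minkowski's inequality therefore gives the first bound and the case $s=4$ of the second. The case $s=0$ follows by symmetry and duality, and the others by interpolation.
\end{proof}

\subsection{Sobolev norms at scale \texorpdfstring{$h$}{h}}

We use a version of the norm of \citet{Haj96} that ignores distances below $h$. Call $g\ge0$ a \emph{majorant} of $v$ with respect to $\nu$ if, outside a $\nu$-null set,
\[
|v(x)|\le g(x),\qquad|v(x)-v(y)|\le(h+|x-y|)\,(g(x)+g(y)).
\]
Define
\[
\|v\|_{+,q,\nu}=\inf_g\|g\|_{q,\nu},\qquad\|F\|_{-,q,\nu}=\sup\big\{|\langle F,v\rangle_\nu|:\|v\|_{+,q',\nu}\le1\big\},
\]
where the infimum is over all majorants. Clearly $\|F\|_{-,q,\nu}\le\|F\|_{q,\nu}$.

\begin{lemma}\label{lem:norm}
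Let $1<q<\infty$.
\begin{enumerate}[(a)]
\item For all $f\in W^{1,q}$, we have $\|v\|_{+,q}\le C(\|f\|_{W^{1,q}}+h^{-1}\|v-f\|_q)$. Also, $\|F\|_{W^{-1,q}}+h\|F\|_q\le C\|F\|_{-,q}$.
\item If $a$ is a symmetric kernel with $\sup_x\int|a(x,y)|(1+|x-y|/h)^2\,d\P(y)\le M$, then
\[
\frac1{2\e}\Big|\iint a(x,y)(v(x)-v(y))(w(x)-w(y))\,d\P\,d\P\Big|\le2M\|v\|_{+,q}\|w\|_{+,q'}.
\]
\item For real $v\in L^2$ there is $f$ with $\|\nabla f\|_2^2+h^{-2}\|v-f\|_2^2\le C\cE_\P(v,v)$. Consequently $\|v\|_{+,2}^2$ is comparable to $\cE_\P(v,v)+\|v\|_2^2$, uniformly in $h$.
\item For $q\ge2$ and $h\le\theta\le1$, we have $\|v\|_q\le C\theta\|v\|_{+,q}+C\theta^{-d/2}\|v\|_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) With $g$ from \eqref{eq:haj}, the function $g+|f|+h^{-1}|v-f|$ is a majorant of $v$. The second claim follows by duality, taking $f=v$ and $f=0$.

(b) Insert the majorants and apply Schur's test to each of the four resulting terms.

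(c) The profile $\eta$ is bounded below on an interval $[0,c]$. Take a Lipschitz function $\vartheta\ge0$ supported there with $\vartheta(0)>0$. Let $k(x,y)$ be $\vartheta(|x-y|/h)$, normalized to have $\P$-integral one in $y$. Then $k+h|\nabla_xk|\le C\fg$ and $\int\nabla_xk\,d\P(y)=0$. Hence $f=\int k(\cdot,y)v(y)\,d\P(y)$ satisfies
\[
|f(x)-v(x)|^2+h^2|\nabla f(x)|^2\le C\int\fg(x,y)\,|v(y)-v(x)|^2\,d\P(y).
\]
Integrate in $x$. The equivalence of norms now follows from (a) and (b).

(d) Average $|v(x)|\le|v(y)|+2\theta(g(x)+g(y))$ over $|y-x|\le\theta$ and take $L^q$ norms.
\end{proof}

\subsection{A gradient estimate}

\begin{proposition}\label{prop:CZ}
Let $q\ge2$, $v\in L^q$ and $F=(1+A)v$. Then
\[
\|v\|_{+,q}\le C\big(\|F\|_{W^{-1,q}}+h\|F\|_q\big).
\]
\end{proposition}

\begin{proof}
We may assume that $v$ is real. Let $\tau=Rh\le1$, where $R\ge1$ will be fixed at the end; until then, constants do not depend on $R$. With $\bH=\exp(-\tau^2\cL)$, set
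\[
f=\bH v,\qquad e=v-f,\qquad a=\|f\|_{W^{1,q}},\qquad b=\|e\|_q/\tau .
\]

\mycase{1. Low frequencies}
For smooth $w$,
\[
\langle(1+\cL)f,w\rangle_\fm=\langle F,\bH w\rangle_\fm+\langle(\cL-A)f,\bH w\rangle_\fm+\langle(\cL-A)e,\bH w\rangle_\fm .
\]
By Lemma~\ref{lem:cons}(b) with $s=1$ and $s=0$, and by \eqref{eq:heat}, the last two terms are bounded by
\[
C\e\big(a\|\bH w\|_{W^{3,q'}}+\tau b\|\bH w\|_{W^{4,q'}}\big)\le CR^{-2}(a+b)\|w\|_{W^{1,q'}}.
\]
Since $1+\cL:W^{1,q}\to W^{-1,q}$ is an isomorphism,
\begin{equation}\label{eq:low}
a\le C\|F\|_{W^{-1,q}}+CR^{-2}(a+b).
\end{equation}

\mycase{2. High frequencies}
Let $w\in L^2$ be real, and let $w_1$ be its approximation from Lemma~\ref{lem:norm}(c). Since $0\le1-\bH\le\min(1,\tau^2\cL)$ on $L^2(\fm)$,
\[
\langle w,(1-\bH)w\rangle_\fm\le C\tau^2\|\nabla w_1\|_2^2+C\|w-w_1\|_2^2\le C\tau^2\cE_\P(w,w).
\]
We apply this to $w=|e|^{q/2}\operatorname{sgn}e$. Write $e_*=|e|^{q-2}e$. The elementary inequalities
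\[
|e(x)-e(y)|^q\le C\,(w(x)-w(y))^2\le C'\,(e(x)-e(y))\,(e_*(x)-e_*(y))
\]
and Jensen's inequality for the Markov operator $\bH$ give
\[
\|e-\bH e\|_q^q\le C\langle w,(1-\bH)w\rangle_\fm\le C\tau^2\cE_\P(e,e_*)\le C\tau^2\|Ae\|_q\|e\|_q^{q-1}.
\]
By Young's inequality, $\|e\|_q\le C\|\bH e\|_q+C\tau^2\|Ae\|_q$. Also $\bH e=f-\bH f$ has norm at most $C\tau a$. Therefore $b\le Ca+C\tau\|Ae\|_q$.

Next, $Ae=F-v-Af$ and $\|v\|_q\le Ca+\tau b$. From $f=\bH f+\bH e$ and \eqref{eq:heat} we get $\|f\|_{W^{3,q}}\le C\tau^{-2}(a+b)$. Interpolating between $W^{1,q}$ and $W^{3,q}$,
\[
\|Af\|_q\le C\|f\|_{W^{2,q}}\le C\tau^{-1}\sqrt{a(a+b)} .
\]
Thus $b\le Ca+C\tau\|F\|_q+C\tau^2b+C\sqrt{a(a+b)}$. For small $\tau$ this yields
\begin{equation}\label{eq:high}
b\le Ca+CRh\|F\|_q .
\end{equation}

\mycase{3. Conclusion}
Insert \eqref{eq:high} into \eqref{eq:low} and fix $R$ so large that the term $CR^{-2}a$ is absorbed. This bounds $a$, and then $b$, by the right-hand side of the claim. Finally, $\|v\|_{+,q}\le C(a+Rb)$ by Lemma~\ref{lem:norm}(a).
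\end{proof}

\subsection{Resolvent and eigenvalues of smoothed graph Laplacians}

\begin{proposition}\label{prop:pop}
For each $k$, $\lambda_{k,\e}\to\lambda_k$ as $\e\to0$. The operator $\bQ_\P$ is invertible on $L^2$, and for $q\ge2$ and $v\in L^q$,
\begin{equation}\label{eq:popCZ}
\|v\|_{+,q}\le C\|\bQ_\P v\|_{-,q}.
\end{equation}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:cons}(b), the norm of $A-\cL$ is $O(1)$ from $W^{2,2}$ to $L^2$ and $O(\e)$ from $W^{2,2}$ to $W^{-2,2}$. It is therefore $O(h)$ from $W^{2,2}$ to $W^{-1,2}$. By Proposition~\ref{prop:CZ}, the operator
\[
(1+A)^{-1}-(1+\cL)^{-1}=(1+A)^{-1}(\cL-A)(1+\cL)^{-1}
\]
has norm $O(h)$ on $L^2$. So the min--max values of $A$ converge to the $\lambda_k$. The same holds for $\bL_\e$, whose Rayleigh quotient is $\cE_\P(v,v)/\langle\rho_\P^\alpha v,v\rangle$ with $\rho_\P=p+O(\e)$.

In particular, $\cC$ stays at distance at least $\gamma/4$ from the spectrum of $\bL_\e$. The spectral theorem and Lemma~\ref{lem:norm}(c) give invertibility and \eqref{eq:popCZ} for $q=2$. For $q>2$, Proposition~\ref{prop:CZ} and Lemma~\ref{lem:norm}(a) give
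\[
\|v\|_{+,q}\le C\|\bQ_\P v\|_{-,q}+C\|v\|_q .
\]
Apply Lemma~\ref{lem:norm}(d) with a small fixed $\theta$, and use $\|v\|_2\le C\|\bQ_\P v\|_{-,2}\le C\|\bQ_\P v\|_{-,q}$.
\end{proof}

Let $u^\e=\bQ_\P^{-1}(\rho_\P^{\alpha/2}\phi)$. The identity
\begin{equation}\label{eq:nys}
v=\frac{\e\,\bQ_\P v+Kv}{\rho_\P-\e z\rho_\P^\alpha}
\end{equation}
provides a version of $u^\e$ that satisfies its equation at every point of $\M$. We always use this version.

\begin{proposition}\label{prop:exp}
The following hold.
\begin{enumerate}[(a)]
\item In the supremum norm, $u^\e$ has an asymptotic expansion to all orders in powers of $\e$, with smooth coefficients and leading term $tu$. In particular,
\begin{equation}\label{eq:lip}
|u^\e|+|L_\P u^\e|\le C,\qquad|u^\e(x)-u^\e(y)|\le C(|x-y|+\e).
\end{equation}
\item We have $S_0=I+O(\e^2)$, $S_1=O(\e)$ and $\spec(B_\e)=(\lambda_{k,\e})_{k\in\cJ}$.
\item For $k\in\cJ$ and $s\ge1$, there is a polynomial $\pi_{k,s}$ of degree less than $s$ with $\pi_{k,s}(0)=\lambda$ and $\lambda_{k,\e}=\pi_{k,s}(\e)+O(\e^s)$.
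\end{enumerate}
\end{proposition}

\begin{proof}
(a) By Lemma~\ref{lem:cons}(a), $\bQ_\P$ acts on smooth functions as an asymptotic series in $\e$ with leading term $p^\alpha(\cL-z)$. The function $\rho_\P^{\alpha/2}\phi$ has an expansion with leading term $p^\alpha u$. Since $\cL-z$ is invertible on smooth functions, we can solve recursively for smooth $w_0=tu,w_1,w_2,\dots$ such that $v=u^\e-\sum_{i<s}\e^iw_i$ satisfies $\sup|\bQ_\P v|\le C_s\e^s$. Then $\|v\|_2\le C_s\e^s$, and \eqref{eq:nys} gives $\sup|v|\le C_s\e^sh^{-d/2}$. As $s$ is arbitrary, the expansion follows.

(b) Lemma~\ref{lem:cons}(a) gives $\|(\bL_\e-\lambda)\phi\|_2\le C\e$. Hence $S_1=O(\e)$, and $c^\top(I-S_0)c=\|\phi-\chi_0(\bL_\e)\phi\|_2^2\le C\e^2$. Let $V$ be the matrix of inner products between orthonormal eigenfunctions of $\bL_\e$ indexed by $\cJ$ and the $\phi_{k'}$. Then
\begin{equation}\label{eq:alg}
S_0=V^\top V,\qquad S_1=V^\top\operatorname{diag}(\lambda_{k,\e}-\lambda)_{k\in\cJ}\,V .
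\end{equation}
Since $VS_0^{-1/2}$ is orthogonal, $B_\e$ has the stated spectrum.

(c) By (a), $G(\P)$ has an expansion to all orders. By \eqref{eq:contour} and polarization, so do $S_0$, $S_1$ and $B_\e$. Truncate the expansion of $B_\e$ at degree $s-1$. By Rellich's theorem \citep[Chapter II, \S6]{Kat95}, the eigenvalues of this symmetric matrix polynomial can be labeled as analytic functions of $\e$ near $0$. Their order is constant for small $\e>0$. Weyl's inequality completes the proof.
\end{proof}

\section{Graph Laplacians of balanced measures}\label{sec:balanced}

Let $0<h\le\delta\le1/2$. Using the Voronoi cells of a maximal $\delta h/2$-separated set, partition $\M$ into cells $\Omega$ of diameter at most $\delta h$ with $\P(\Omega)\asymp(\delta h)^d$. A finitely supported positive measure $\nu$ is called \emph{balanced} if
\[
|\nu(\Omega)-\P(\Omega)|\le\delta\,\P(\Omega)\quad\text{for every cell }\Omega .
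\]
We write $\one_\nu$ for the indicator of this property. It is a form of the closeness of measures used by \citet{BIK19}. Let $\P_n^{(i)}=\P_n-n^{-1}\delta_{X_i}$. Bernstein's inequality and a union bound give, for $N\ge C_\delta$,
\begin{equation}\label{eq:bad}
\Pr\big(\P_n\text{ or some }\P_n^{(i)}\text{ is not balanced}\big)\le C_\delta\,n\exp(-c_\delta N).
\end{equation}
For $N\ge C'\log n$ with $C'$ large, this is smaller than any prescribed power of $1/n$. The bound \eqref{eq:env} remains true when $\P$ is replaced by a balanced measure.

\subsection{Transfer of the gradient estimate}

As in \citet{GGHS20}, we compare $\nu$ with $\P$ through a transport map. Let $\nu$ be balanced, and let $\sigma=\nu(\Omega)/\P(\Omega)$ on each cell $\Omega$. Split each cell into pieces whose $\P$-masses are proportional to the atoms of $\nu$ in that cell, and let $T$ send each piece to its atom. Then $T$ pushes $\sigma\P$ forward to $\nu$, and $|Tx-x|\le\delta h$. For $F\in L^2(\nu)$ we write $\tilde F=\sigma\cdot(F\circ T)$.

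Since $\eta$ is monotone, $|x-x'|\le\delta h$ and $|y-y'|\le\delta h$ imply
\[
|\fg(x',y')-\fg(x,y)|\le h^{-d}\eta_\delta(|x-y|/h),\qquad\eta_\delta(s)=\eta((s-2\delta)_+)-\eta(s+2\delta).
\]
Shifting the variable shows that $\int_0^\infty\eta_\delta(s)(1+s)^2s^{d-1}ds\le C\delta$. By \eqref{eq:chart} and the exponential decay of $\eta$,
\begin{equation}\label{eq:modulus}
\sup_x\int h^{-d}\eta_\delta(|x-y|/h)\,(1+|x-y|/h)^2\,d\P(y)\le C\delta ,
\end{equation}
with $C$ independent of $\delta$. In particular $\rho_\nu=p+O(\delta)$ uniformly on $\M$.

\begin{proposition}\label{prop:transfer}
For $q\ge2$ there exist $\delta_0$ and $C$ such that the following hold for $\delta\le\delta_0$, small $h$ and every balanced $\nu$.
\begin{enumerate}[(a)]
\item For $k\le1+\max\cJ$, the $k$-th eigenvalue of $\rho_\nu^{-\alpha/2}L_\nu\rho_\nu^{-\alpha/2}$ is within $\gamma/4$ of $\lambda_k$. In particular, $\bQ_\nu$ is invertible and $|G(\nu)|\le C$.
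\item $\|\bQ_\nu^{-1}F\|_{+,q,\nu}\le C\|F\|_{-,q,\nu}$.
\item $|\langle F,\bQ_\nu^{-1}F\rangle_\nu-\langle\tilde F,\bQ_\P^{-1}\tilde F\rangle|\le C\delta\|\tilde F\|_{-,2}^2$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\tilde\fg(x,y)=\sigma(x)\sigma(y)\fg(Tx,Ty)$. Define operators on $L^2(\P)$ by
\[
\tilde Lw(x)=\frac1\e\int\tilde\fg(x,y)(w(x)-w(y))\,d\P(y),\qquad\tilde\bQ=\tilde L-z\,\sigma\,(\rho_\nu\circ T)^\alpha .
\]
If $\bQ_\nu v=F$, then $\tilde\bQ(v\circ T)=\tilde F$. By \eqref{eq:modulus}, Lemma~\ref{lem:norm}(b) applies to $\tilde\fg-\fg$ with $M=C\delta$. Also $\sigma(\rho_\nu\circ T)^\alpha=\rho_\P^\alpha+O(\delta)$. Hence
\begin{equation}\label{eq:pert}
\|(\tilde L-L_\P)w\|_{-,q}+\|(\tilde\bQ-\bQ_\P)w\|_{-,q}\le C\delta\|w\|_{+,q}.
\end{equation}

(a) By \eqref{eq:pert} with $q=2$ and Lemma~\ref{lem:norm}(c), the low min--max values of $\tilde L$ relative to the weight $\sigma(\rho_\nu\circ T)^\alpha$ differ from the $\lambda_{k,\e}$ by $O(\delta)$. This eigenvalue problem splits into two invariant parts. On functions of the form $v\circ T$ it is the problem for $\nu$. On functions with mean zero on every fiber of $T$ it is multiplication by $(\rho_\nu\circ T)^{1-\alpha}/\e\ge c/\e$. The claim now follows from Proposition~\ref{prop:pop}.

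(b) Let $v=\bQ_\nu^{-1}F$. For small $\delta$, \eqref{eq:popCZ} and \eqref{eq:pert} give
\begin{equation}\label{eq:lifted}
\|v\circ T\|_{+,q}\le C\|\tilde F\|_{-,q}.
\end{equation}
For a function $w$ on $\M$, let $w^T$ be the function on the support of $\nu$ obtained by averaging over the fibers of $T$. If $g$ is a majorant of $w$, then $2g^T$ is a majorant of $w^T$. By Jensen's inequality, $\|w^T\|_{+,s,\nu}\le C\|w\|_{+,s}$ for $s=q$ and $s=q'$. Since $(v\circ T)^T=v$ and $\langle\tilde F,w\rangle=\langle F,w^T\rangle_\nu$, we obtain $\|v\|_{+,q,\nu}\le C\|v\circ T\|_{+,q}$ and $\|\tilde F\|_{-,q}\le C\|F\|_{-,q,\nu}$. This proves (b).

(c) The difference equals $\langle\bQ_\P^{-1}\tilde F,(\bQ_\P-\tilde\bQ)(v\circ T)\rangle$. Apply \eqref{eq:popCZ}, \eqref{eq:pert} and \eqref{eq:lifted} with $q=2$.
\end{proof}

Constants may from now on depend on $\delta$, unless we say otherwise. We record a consequence of the definition of a majorant. Let $\nu$ be balanced or equal to $\P$, let $g$ be a majorant of $v$, and let $x\in\M$. Put
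\[
\bar v=\frac1{\rho_\nu(x)}\int\fg(x,y)v(y)\,d\nu(y),\qquad\bar g^2=\int\omega(x,y)g(y)^2\,d\nu(y)\le h^{-d}\|g\|_{2,\nu}^2 .
\]
Averaging the majorant inequalities gives, with $C$ independent of $\delta$,
\begin{equation}\label{eq:mean}
|\bar v|\le C\bar g,\qquad|v(y)-\bar v|\le C(h+|x-y|)\,(g(y)+\bar g).
\end{equation}

\subsection{The residual of the population solution}

For $\nu$ balanced or equal to $\P$, let $v_\Omega$ be the $\nu$-average of $v$ on $\Omega$, and let $v^\flat=\sum_\Omega v_\Omega\one_\Omega$. Put $\omega_{\Omega\Omega'}=\sup_{\Omega\times\Omega'}\omega$.

\begin{lemma}\label{lem:cells}
Let $q\ge2$. Then $\|v-v^\flat\|_{q',\nu}\le Ch\|v\|_{+,q',\nu}$, with $C$ independent of $\delta$. Suppose further that random variables $Z_{\Omega\Omega'}=-Z_{\Omega'\Omega}$ and $Z_\Omega$ satisfy
\[
\mom{Z_{\Omega\Omega'}}{q}\le\theta h^{2d-1}\omega_{\Omega\Omega'},\qquad\mom{Z_\Omega}{q}\le\theta h^d .
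\]
Then there is a random variable $Z$ with $\mom Zq\le C\theta$ such that, for all such $\nu$ and all $v$,
\[
\Big|\sum_{\Omega,\Omega'}(v_\Omega-v_{\Omega'})Z_{\Omega\Omega'}+\sum_\Omega v_\Omega Z_\Omega\Big|\le Z\,\|v\|_{+,q',\nu}.
\]
\end{lemma}

\begin{proof}
Let $g$ be a majorant of $v$. On $\Omega$ we have $|v-v_\Omega|\le2h(g+g_\Omega)$, which gives the first claim. Also $|v_\Omega|\le g_\Omega$ and $|v_\Omega-v_{\Omega'}|\le(2h+\dist(\Omega,\Omega'))(g_\Omega+g_{\Omega'})$. So the sum is at most $C\sum_\Omega\P(\Omega)g_\Omega Y_\Omega$, where
\[
Y_\Omega=\frac1{\P(\Omega)}\Big(|Z_\Omega|+\sum_{\Omega'}(h+\dist(\Omega,\Omega'))\,|Z_{\Omega\Omega'}|\Big).
\]
Minkowski's inequality and \eqref{eq:env} give $\mom{Y_\Omega}q\le C\theta$. By H\"older's inequality we may take $Z=C(\sum_\Omega\P(\Omega)Y_\Omega^q)^{1/q}$.
\end{proof}

Now let $\nu$ be $\P_n$ or $\P_n^{(n)}$, and let $\xi=\nu-\P$. For a deterministic kernel $F$, write $F_\xi(x)=\int F(x,y)\,d\xi(y)$. Removing two summands from an empirical mean changes it by $O(\sup|F|/n)$. Hence \eqref{eq:bern} bounds $F_\xi(x)$ for fixed $x$, and it also bounds $F_\xi(X_i)$ conditionally on $X_i$. In particular, if $|F|\le C\omega$, then for every $q\ge2$,
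\begin{equation}\label{eq:local}
\mom{F_\xi(X_i)}q+\mom{\,\|F_\xi\|_{q,\nu}}q\le CN^{-1/2}.
\end{equation}
By \eqref{eq:lip}, this applies to $F_\xi=\rho_\xi$ and to $F_\xi=hL_\xi u^\e$.

\begin{proposition}\label{prop:res}
Let $r_\nu=\rho_\nu^{\alpha/2}\phi-\bQ_\nu u^\e$. For $q\ge2$ and $N\ge1$,
\[
\mom{\one_\nu\|r_\nu\|_{-,q,\nu}}q\le CN^{-1/2}.
\]
\end{proposition}

\begin{proof}
Since $r_\P=0$, we have $r_\nu=-L_\xi u^\e+O(|\rho_\xi|)$ when $\nu$ is balanced. The second term is controlled by \eqref{eq:local}. Test the first term against $v=(v-v^\flat)+v^\flat$. The contribution of $v-v^\flat$ is controlled by Lemma~\ref{lem:cells} and \eqref{eq:local}. For the rest,
\[
\langle L_\xi u^\e,v^\flat\rangle_\nu=\cE_\nu(u^\e,v^\flat)-\cE_\P(u^\e,v^\flat)-\int v^\flat L_\P u^\e\,d\xi
=\sum_{\Omega,\Omega'}(v_\Omega-v_{\Omega'})Z_{\Omega\Omega'}+\sum_\Omega v_\Omega Z_\Omega ,
\]
where $Z_\Omega=-\int_\Omega L_\P u^\e\,d\xi$ and
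\[
Z_{\Omega\Omega'}=\iint_{\Omega\times\Omega'}\frac{\fg(x,y)(u^\e(x)-u^\e(y))}{2\e}\,d(\nu\otimes\xi+\xi\otimes\P).
\]
The array $Z_{\Omega\Omega'}$ is antisymmetric, because $\nu\otimes\xi+\xi\otimes\P=\nu\otimes\nu-\P\otimes\P$. By \eqref{eq:bern} and \eqref{eq:lip}, $\mom{Z_\Omega}q\le Ch^dN^{-1/2}$.

Let $F$ be the integrand of $Z_{\Omega\Omega'}$, extended by zero. It is bounded by $M=Ch^{-1}\omega_{\Omega\Omega'}$. Conditionally on $X_i$, the $q$-th moment of $F_\xi(X_i)$ is at most $\one_\Omega(X_i)(CMh^dN^{-1/2})^q$. H\"older's inequality then gives
\[
\E\,\one_\nu\Big|\int F_\xi\,d\nu\Big|^q\le(2\P(\Omega))^{q-1}\,\E\int|F_\xi|^q\,d\nu\le(CMh^{2d}N^{-1/2})^q .
\]
The integral against $\xi\otimes\P$ obeys the same bound, directly by \eqref{eq:bern}. Apply Lemma~\ref{lem:cells} to $\one_\nu Z_{\Omega\Omega'}$ and $\one_\nu Z_\Omega$ with $\theta=CN^{-1/2}$.
\end{proof}

\section{First-order expansions for graph Laplacians}\label{sec:graph}

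Fix $q\ge2$, and choose $\delta$ so that Proposition~\ref{prop:transfer} holds with exponents $2$ and $2q$. Assume $N\ge C'\log n$ with $C'$ large. Let $\hat G=G(\P_n)$ if $\P_n$ is balanced, and $\hat G=0$ otherwise.

\subsection{Fluctuations of the resolvent}

\begin{proposition}\label{prop:fluct}
With $\psi=t\phi^2-t^2\,c^\top\Psi c$,
\[
\mom{\hat G-\E\hat G-(\P_n-\P)\psi}q\le Cn^{-1/2}(\e+N^{-1/2}).
\]
\end{proposition}

\begin{proof}
Write $\nu=\P_n^{(n)}$, $X=X_n$ and $\nu'=\P_n=\nu+n^{-1}\delta_X$. By \eqref{eq:burk}, exchangeability, \eqref{eq:bad} and the bound $|G|\le C$, it suffices to prove
\begin{equation}\label{eq:addone}
\mom{\one_\nu\one_{\nu'}\big(n(G(\nu')-G(\nu))-\psi(X)\big)}q\le C(\e+N^{-1/2}).
\end{equation}
We work on the event that both measures are balanced. Almost surely, $X$ is not an atom of $\nu$.

\mycase{1. The leave-one-out solution}
On the support of $\nu$, let $e=\bQ_\nu^{-1}r_\nu$ and $w=u^\e+e$. Then $\bQ_\nu w=\rho_\nu^{\alpha/2}\phi$. By Proposition~\ref{prop:transfer}(b), $e$ has a majorant $g$ with $\|g\|_{2q,\nu}\le C\|r_\nu\|_{-,2q,\nu}$. Extend $e$, and with it $w$, by setting $e(X)=e(TX)$. Define
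\[
\Lambda^2=g(TX)^2+\int\omega(X,y)\,g(y)^2\,d\nu(y).
\]
Then
\begin{equation}\label{eq:Lam}
|e(X)|^2+\int\fg(X,y)\Big(|e(y)|^2+\frac{|e(X)-e(y)|^2}\e\Big)d\nu(y)\le C\Lambda^2 .
\end{equation}
The point $X$ is independent of $\nu$. Integrating over $X$ first and using Jensen's inequality bounds the conditional expectation of $\Lambda^{2q}$ by $C\|g\|_{2q,\nu}^{2q}$. Proposition~\ref{prop:res} therefore gives
\begin{equation}\label{eq:Lmom}
\mom{\one_\nu\Lambda}{2q}\le CN^{-1/2}.
\end{equation}
Put $\cD=n(J_{\nu'}-J_\nu)$ and $r'=\rho_{\nu'}^{\alpha/2}\phi-\bQ_{\nu'}w$. By \eqref{eq:square},
\begin{equation}\label{eq:split}
n(G(\nu')-G(\nu))=\cD(w)+n\langle r',\bQ_{\nu'}^{-1}r'\rangle_{\nu'} .
\end{equation}

\mycase{2. The first term in \eqref{eq:split}}
For $\beta\in\{0,\frac12,1\}$, let $\mu_\beta=n(\rho_{\nu'}^\beta\nu'-\rho_\nu^\beta\nu)$. Since $\rho_{\nu'}-\rho_\nu=\fg(X,\cdot)/n\le C/N$,
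\begin{equation}\label{eq:mu}
\mu_\beta=\rho_{\nu'}^\beta(X)\,\delta_X+\beta\big(1+O(N^{-1})\big)\rho_\nu^{\beta-1}\,\fg(X,\cdot)\,\nu .
\end{equation}
In terms of these measures,
\begin{equation}\label{eq:D}
\cD(v)=-\frac1\e\int\fg(X,y)(v(X)-v(y))^2\,d\nu(y)+2\int\phi v\,d\mu_{\alpha/2}+z\int v^2\,d\mu_\alpha .
\end{equation}
By \eqref{eq:lip}, \eqref{eq:Lam} and the Cauchy--Schwarz inequality, $|\cD(w)-\cD(u^\e)|\le C(\Lambda+\Lambda^2)$.

In $\cD(u^\e)$, replace $\rho_\nu$ and $\rho_{\nu'}$ by $\rho_\P$. The error is at most
\[
C\Big(N^{-1}+|\rho_\xi(X)|+\int\omega(X,y)|\rho_\xi(y)|\,d\nu(y)\Big).
\]
Then replace $\nu$ by $\P$ in the integrals. This error has the form $F_\xi(X)$ with $|F|\le C\omega$. By \eqref{eq:local}, both errors have $\mom\cdot q$-norm at most $CN^{-1/2}$; for the integral against $\nu$, integrate over $X$ first.

We evaluate what remains with Lemma~\ref{lem:cons}(a) and Proposition~\ref{prop:exp}(a). The first integral in \eqref{eq:D} becomes
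\[
2u^\e L_\P u^\e-L_\P\big((u^\e)^2\big)=2t^2p|\nabla u|^2+O(\e),
\]
evaluated at $X$. For $f=\phi u^\e$ or $f=(u^\e)^2$, the integral $\int f\,d\mu_\beta$ becomes $(1+\beta)(p^\beta f)(X)+O(\e)$. Up to $O(\e)$, the total is the value at $X$ of
\[
-2t^2p|\nabla u|^2+(2+\alpha)\,t\,p^\alpha u^2+(1+\alpha)\,zt^2p^\alpha u^2 .
\]
This function equals $\psi$, because $zt^2=\lambda t^2-t$.

\mycase{3. The second term in \eqref{eq:split}}
Since $w$ is a stationary point of $J_\nu$, the number $2n\langle r',v\rangle_{\nu'}$ is the derivative of $\cD$ at $w$ in the direction $v$. Thus
\[
n\langle r',v\rangle_{\nu'}=-\frac1\e\int\fg(X,y)(w(X)-w(y))(v(X)-v(y))\,d\nu(y)+\int\phi v\,d\mu_{\alpha/2}+z\int wv\,d\mu_\alpha .
\]
Suppose $v$ has a majorant of norm at most one in $L^2(\nu')$. This majorant is at most $\sqrt n$ at $X$, and $h^{-d/2}\le\sqrt n$. Apply \eqref{eq:mean} to $\nu'$ with $x=X$. It gives
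\[
|\bar v|\le Ch^{-d/2},\qquad|v(X)-\bar v|\le Ch\sqrt n,\qquad\frac1\e\int\fg(X,y)|v(y)-\bar v|^2\,d\nu(y)\le Ch^{-d}.
\]
Write $v(X)-v(y)=(v(X)-\bar v)-(v(y)-\bar v)$ in the first integral. Using \eqref{eq:lip}, \eqref{eq:Lam} and \eqref{eq:mu}, we obtain
\[
n\|r'\|_{-,2,\nu'}\le C\sqrt n\,h|L_\nu w(X)|+C(1+\Lambda)\big(h^{-d/2}+h\sqrt n\big).
\]
Moreover, $h|L_\nu w(X)|\le Ch+h|L_\xi u^\e(X)|+C\Lambda$. Proposition~\ref{prop:transfer}(b) for $\nu'$ now yields
\[
n|\langle r',\bQ_{\nu'}^{-1}r'\rangle_{\nu'}|\le Cn\|r'\|_{-,2,\nu'}^2\le C\big(|hL_\xi u^\e(X)|^2+\Lambda^2+\e+N^{-1}\big).
\]
By \eqref{eq:local} and \eqref{eq:Lmom}, this has $\mom\cdot q$-norm at most $C(\e+N^{-1})$. Together with Step~2, this proves \eqref{eq:addone}.
\end{proof}

\subsection{Mean of the resolvent}

The following lemma is proved in Appendix~\ref{app:bias}.

\begin{lemma}\label{lem:kappa}
Let $\e\to0$ and $N/\log n\to\infty$, and write $r=r_{\P_n}$. For fixed $z\in\cC$ and every small $\delta$,
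\[
\limsup\Big|N\,\E\big[\one_{\P_n}\langle r,\bQ_{\P_n}^{-1}r\rangle_{\P_n}\big]-\kappa t^2\,\P|\nabla u|^2\Big|\le C\sqrt\delta ,
\]
with $C$ independent of $\delta$.
\end{lemma}

\begin{proposition}\label{prop:mean}
We have $|\E\hat G-G(\P)|\le C/N$. If $\e\to0$ and $N/\log n\to\infty$, then for each $z\in\cC$,
\[
N\big(\E\hat G-G(\P)\big)\longrightarrow t^2\,c^\top\Upsilon c-\tfrac\alpha4\,t\,\|\eta\|_{L^2(\R^d)}^2\,\P u^2 .
\]
\end{proposition}

\begin{proof}
Apply \eqref{eq:square} with $\nu=\P_n$ and $w=u^\e$, and note that $G(\P)=J_\P(u^\e)$. By Propositions~\ref{prop:transfer}(b) and~\ref{prop:res}, the quadratic term in \eqref{eq:square} has expectation $O(1/N)$ on the balanced event. Since $|J_{\P_n}(u^\e)|\le Ch^{-d}\le Cn$ always holds, \eqref{eq:bad} lets us drop the indicator from this term at a cost of $O(1/n)$.

We have $\E\,\cE_{\P_n}(u^\e,u^\e)=(1-n^{-1})\,\cE_\P(u^\e,u^\e)$, and $\cE_\P(u^\e,u^\e)=O(1)$. If $\alpha=0$, the other parts of $J_{\P_n}(u^\e)$ are unbiased, so its bias is $O(1/n)=O(h^d/N)$.

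Let $\alpha=1$, and condition on $X_1=x$. Then $\rho_{\P_n}(x)-\rho_\P(x)$ has mean $\eta(0)/N+O(1/n)$, second moment $(p(x)\|\eta\|_{L^2}^2+o(1))/N$, and third absolute moment $O(N^{-3/2})$. Here $o(1)$ is uniform in $x$ as $\e\to0$ and $N\to\infty$. The second-order Taylor expansion of the square root at $\rho_\P(x)\ge c$ has a remainder bounded by $C$ times the cube of the increment, on all of $[0,\infty)$. Hence
\[
\E\big[\rho_{\P_n}^{1/2}(X_1)\mid X_1=x\big]=\rho_\P^{1/2}(x)+\frac{\frac12\eta(0)-\frac18\|\eta\|_{L^2}^2+o(1)}{N\,p(x)^{1/2}} .
\]
Since $\phi=p^{1/2}u$ and $u^\e=tu+O(\e)$, we obtain for both values of $\alpha$
\[
N\big(\E J_{\P_n}(u^\e)-J_\P(u^\e)\big)=\alpha\Big(t\big(\eta(0)-\tfrac14\|\eta\|_{L^2}^2\big)+zt^2\eta(0)\Big)\P u^2+o(1).
\]
This proves the first claim. For the second, use $t+zt^2=\lambda t^2$ and add the limit from Lemma~\ref{lem:kappa}. We may let $\delta\to0$ in that lemma, since by \eqref{eq:bad} and $|G|\le C$ a change of $\delta$ changes $\E\hat G$ by $o(1/n)$.
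\end{proof}

\subsection{Proofs of the main results}\label{sec:final}

The matrices $\hat S_0$ and $\hat S_1$ are bounded by a deterministic constant, and \eqref{eq:contour} holds when $\P_n$ is balanced. The map $f\mapsto-(2\pi\mathrm i)^{-1}\oint_\cC(z-\lambda)^\ell f\,dz$ sends $(t,t^2)$ to $(1,0)$ for $\ell=0$, and to $(0,-1)$ for $\ell=1$. Integrate Propositions~\ref{prop:fluct} and~\ref{prop:mean} over $\cC$, polarize in $c$, and use \eqref{eq:bad}. We obtain
\begin{gather}
\mom{\hat S_0-\E\hat S_0-(\P_n-\P)\Phi}q+\mom{\hat S_1-\E\hat S_1-(\P_n-\P)\Psi}q\le Cn^{-1/2}(\e+N^{-1/2}),\label{eq:S1}\\
|\E\hat S_0-S_0|+|\E\hat S_1-S_1|\le C/N.\label{eq:S2}
\end{gather}
If $\e\to0$ and $N/\log n\to\infty$, dominated convergence also gives
\begin{equation}\label{eq:S3}
N(\E\hat S_1-S_1)\to-\Upsilon .
\end{equation}

\begin{proof}[Proof of Theorems~\ref{thm:eigval} and~\ref{thm:bias}]
The map $\cB$ is smooth on the set $|S-I|\le1/2$, and its derivative at $(I,0)$ is the projection onto the second argument. By Proposition~\ref{prop:exp}(b) and \eqref{eq:S2}, the pairs $(S_0,S_1)$ and $(\E\hat S_0,\E\hat S_1)$ lie within $C(\e+N^{-1})$ of $(I,0)$. So $B_{n,\e}$ is well defined, and \eqref{eq:main2} follows from \eqref{eq:S2} and Proposition~\ref{prop:exp}(b). Adding \eqref{eq:S3} proves Theorem~\ref{thm:bias}.

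Let $\varrho=|\hat S_0-\E\hat S_0|+|\hat S_1-\E\hat S_1|$. By \eqref{eq:S1} with exponent $2q$, we have $\mom\varrho{2q}\le Cn^{-1/2}$. Suppose that $\P_n$ is balanced and $\varrho\le1/4$. By Proposition~\ref{prop:transfer}(a), the eigenvalues inside $\cC$ are exactly those indexed by $\cJ$. As in \eqref{eq:alg}, it follows that $(\hl_{k,n,\e})_{k\in\cJ}=\spec\cB(\hat S_0,\hat S_1)$. The mean value theorem gives
\[
\big|\cB(\hat S_0,\hat S_1)-B_{n,\e}-(\hat S_1-\E\hat S_1)\big|\le C(\e+N^{-1}+\varrho)\,\varrho .
\]
By Weyl's inequality and \eqref{eq:S1}, this event contributes at most $Cn^{-1/2}(\e+N^{-1/2})$ to \eqref{eq:main}.

If $\P_n$ is balanced and $\varrho>1/4$, the difference in \eqref{eq:main} is bounded by a constant, hence by $C\varrho^2$. This contributes $O(1/n)$. Finally, $0\le\hl_{k,n,\e}\le Ch^{-d-2}\le Cn^3$ always holds, so by \eqref{eq:bad} the unbalanced event also contributes $O(1/n)$. Since $1/n\le(nN)^{-1/2}=(n\e^{d/4})^{-1}$, this proves \eqref{eq:main}.
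\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eigvec}]
The matrix $\hat V^\top\hat V$ is bounded by Bessel's inequality, and it equals $\hat S_0$ when $\P_n$ is balanced. Apply \eqref{eq:bad}, \eqref{eq:S1}, \eqref{eq:S2} and Proposition~\ref{prop:exp}(b).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weak}]
By \eqref{eq:main}, $\sum_{k\in\cJ}\E\hl_{k,n,\e}=\tr B_{n,\e}+o(n^{-1/2})$. Parts (a) and (b) follow from \eqref{eq:main}, the central limit theorem and the continuity of $\spec$. By Theorem~\ref{thm:bias},
\[
\sqrt n\,\tr(B_{n,\e}-B_\e)=-(n\e^d)^{-1/2}\,(\tr\Upsilon+o(1)).
\]
This gives (c). For (d), note also that $\sqrt n\,|B_\e-\lambda I|\to0$, and that $n\e^d\le n\e^2\to0$ when $d\ge2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Theorem~\ref{thm:eigval} gives $\mom{\hl_{k,n,\e}-\lambda_{k,\e}}q\le C(n^{-1/2}+N^{-1})$ and $|\lambda_{k,\e}-\lambda|\le C\e$. This proves the first bound. For $0\le a<s$, the sum $\sum_{i=1}^s(-1)^{i-1}\binom si\,i^a$ equals $1$ if $a=0$ and $0$ otherwise. By Proposition~\ref{prop:exp}(c),
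\[
\sum_{i=1}^s(-1)^{i-1}\binom si\,\lambda_{k,i\e_n}=\lambda+O(\e_n^s).
\]
Since $2s>d$, we have $\e_n^s=(n\e_n^{d/2})^{-1}=n^{-2s/(2s+d)}=o(n^{-1/2})$. This proves the second bound. The expansion of the sum follows from \eqref{eq:trace}, whose linear term is the same at all $s$ bandwidths.
\end{proof}

\appendix
\section{Technical proofs: the bias constant}\label{app:bias}

\begin{proof}[Proof of Lemma~\ref{lem:kappa}]
In this proof $C$ does not depend on $\delta$, while $C_\delta$ may. Let $\xi=\P_n-\P$, and define
\[
R_y(x)=\fg(x,y)\Big(b(x)-\frac{u^\e(x)-u^\e(y)}\e\Big),\qquad b=\alpha\big(\tfrac12\rho_\P^{-1/2}\phi+zu^\e\big),\qquad r^\circ=\int R_y\,d\xi(y).
\]
Then $r^\circ$ is the linearization of $r$, and $|r-r^\circ|\le C\rho_\xi^2$ when $\P_n$ is balanced.

\mycase{1. The size of $R_y$}
By \eqref{eq:lip}, the integrals $\int R_y(x)\,d\P(x)=Kb(y)+L_\P u^\e(y)$ and $\int R_y(x)\,d\P(y)=b\rho_\P(x)-L_\P u^\e(x)$ are bounded. Let $v$ have majorant $g$, and let $\bar v$ be its local mean at $y$. By \eqref{eq:mean},
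\[
|\langle R_y,v\rangle|\le|\langle R_y,v-\bar v\rangle|+C|\bar v|\le Ch^{-d/2}\|g\|_2 .
\]
So $\|R_y\|_{-,2}\le Ch^{-d/2}$. By Lemma~\ref{lem:norm}(c), the norm $\|\cdot\|_{-,2}$ is uniformly equivalent to a Hilbert norm. Since $r^\circ$ is a centered i.i.d.\ average,
\begin{equation}\label{eq:A1}
\E\|r^\circ\|_{-,2}^2\le\frac CN,\qquad
N\,\E\langle r^\circ,\bQ_\P^{-1}r^\circ\rangle=\int h^d\langle R_y,\bQ_\P^{-1}R_y\rangle\,d\P(y)+O(h^d).
\end{equation}
Averaging the second inequality of \eqref{eq:mean} over the ball of radius $\sqrt h$ around $y$ also gives
\begin{equation}\label{eq:A2}
|\bar v|\le C\big(h^{-d/4}+h^{1/2-d/2}\big)\|g\|_2=o(h^{-d/2})\,\|g\|_2 .
\end{equation}

\mycase{2. Replacing $r$ by $r^\circ$}
We claim that
\begin{equation}\label{eq:A3}
\E\,\one_{\P_n}\|\tilde r-r^\circ\|_{-,2}^2\le C\delta N^{-1}+C_\delta N^{-2}.
\end{equation}
By \eqref{eq:local}, the term $r-r^\circ$ contributes $O(N^{-2})$. It remains to consider
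\[
\langle\widetilde{r^\circ}-r^\circ,v\rangle=\langle\widetilde{r^\circ}-r^\circ,v-v^\flat\rangle+\int r^\circ v^\flat\,d\xi,\qquad\|v\|_{+,2}\le1,
\]
where cell averages are taken with respect to $\P$.

Choose a point in each cell, and let $r^*$ be the cellwise constant function that agrees with $r^\circ$ at these points. The function $v-v^\flat$ is orthogonal to cellwise constants. So by Lemma~\ref{lem:cells}, the first term is at most
\[
Ch\big(\|r^\circ-r^*\|_{2,\P_n}+\|r^\circ-r^*\|_2\big).
\]
For $x,x'$ in the same cell, \eqref{eq:lip} gives
\[
h|R_y(x)-R_y(x')|\le C|\fg(x,y)-\fg(x',y)|\,(1+|x-y|/h)+C\delta\,\fg(x',y).
\]
The right-hand side is at most $Ch^{-d}$, and by \eqref{eq:modulus} its square has $\P$-integral in $y$ at most $C\delta h^{-d}$. By \eqref{eq:bern}, applied conditionally as before, the first term contributes at most $C(\delta N^{-1}+N^{-2})$ to \eqref{eq:A3}.

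The second term has the form in Lemma~\ref{lem:cells}, with
\[
Z_{\Omega\Omega'}=-\iint_{\Omega\times\Omega'}\frac{\fg(x,y)(u^\e(x)-u^\e(y))}{2\e}\,d\xi\,d\xi,\qquad
Z_\Omega=\sum_{\Omega'}\iint_{\Omega\times\Omega'}\fg(x,y)\,b(x)\,d\xi\,d\xi .
\]
Let $F$ be supported on $\Omega\times\Omega'$ and bounded by $M$. Then $\iint F\,d\xi\,d\xi=n^{-2}\sum_{i,i'}F_0(X_i,X_{i'})$, where $F_0$ is $F$ centered in both variables. By orthogonality, the terms with $i\ne i'$ have total $\mom\cdot2$-norm at most $Cn^{-1}\|F\|_{2,\P\otimes\P}$. The terms with $i=i'$ sum to at most $CMn^{-1}(\P_n(\Omega)+\P_n(\Omega')+h^{2d})$. Both are $O(Mh^{2d}/N)$ in $\mom\cdot2$-norm. Lemma~\ref{lem:cells} thus applies with $\theta=C_\delta/N$, and \eqref{eq:A3} follows.

Now combine Proposition~\ref{prop:transfer}(c), \eqref{eq:popCZ}, \eqref{eq:A1} and \eqref{eq:A3}. On the unbalanced event, use \eqref{eq:bad} and $\|r^\circ\|_{-,2}\le Ch^{-d/2}$. This gives
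\[
\limsup N\,\Big|\E\big[\one_{\P_n}\langle r,\bQ_{\P_n}^{-1}r\rangle_{\P_n}\big]-\E\langle r^\circ,\bQ_\P^{-1}r^\circ\rangle\Big|\le C\sqrt\delta .
\]
By \eqref{eq:A1} and dominated convergence, it remains to show that for each $y\in\M$,
\begin{equation}\label{eq:A4}
h^d\langle R_y,\bQ_\P^{-1}R_y\rangle\to\kappa\,a\cdot a,\qquad\text{where }a=t\nabla u(y).
\end{equation}

\mycase{3. Rescaling around $y$}
Let $w=\bQ_\P^{-1}R_y$. By Step~1 and \eqref{eq:popCZ}, it has a majorant $g$ with $\|g\|_2\le Ch^{-d/2}$. Let $\bar w$ be its local mean at $y$. For $|h\zeta|<r_0$, put
\[
W_h(\zeta)=h^{d-1}\big(w(\Theta_y(h\zeta))-\bar w\big),\qquad\Gamma_h(\zeta)=h^dg(\Theta_y(h\zeta)),
\]
and extend both by zero. Then $\Gamma_h$ is bounded in $L^2(\R^d)$. By the definition of a majorant and \eqref{eq:mean}, inside the chart we have
\begin{equation}\label{eq:A5}
\begin{aligned}
|W_h(\zeta)-W_h(\zeta')|&\le C(1+|\zeta-\zeta'|)\,(\Gamma_h(\zeta)+\Gamma_h(\zeta')),\\
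|W_h(\zeta)|&\le C(1+|\zeta|)\,(1+\Gamma_h(\zeta)).
\end{aligned}
\end{equation}
Every sequence $h\to0$ has a subsequence along which $W_h\to W$ and $\Gamma_h\to\Gamma\in L^2$ weakly in $L^2_{\mathrm{loc}}$. The limits satisfy \eqref{eq:A5} by convexity. By the second bound, we can pass to the limit in integrals of $W_h$ against functions that converge almost everywhere and are dominated by $C\exp(-c|\zeta|)$.

Let $F(\zeta)=\eta(\zeta)\,a\cdot\zeta$. By \eqref{eq:chart} and Proposition~\ref{prop:exp}(a), $h^{d+1}R_y(\Theta_y(h\zeta))\to-F(\zeta)$ in this dominated sense. By \eqref{eq:A2}, $h^d\bar w\langle R_y,1\rangle\to0$. Contributions from outside the chart are exponentially small. Therefore
\begin{equation}\label{eq:A6}
h^d\langle R_y,w\rangle\to-p(y)\int FW\,d\zeta .
\end{equation}
Next, test $\bQ_\P w=R_y$ against $v=h\,f(\Theta_y^{-1}(\cdot)/h)$, where $f\in C_c^\infty(\R^d)$. The zeroth-order term is at most $C\|w\|_2\|v\|_2=O(h)$. Also $\langle L_\P w,v\rangle=\langle w-\bar w,L_\P v\rangle$. Since $\eta$ is continuous almost everywhere, $h(L_\P v)(\Theta_y(h\zeta))\to p(y)(f-\eta*f)(\zeta)$ in the dominated sense. In the limit,
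\begin{equation}\label{eq:A7}
p(y)\,(W-\eta*W)=-F .
\end{equation}

\mycase{4. Solving the limit equation}
Let $\eta^{*i}$ denote the $i$-fold convolution power. Iterating \eqref{eq:A7} $m$ times gives
\[
-p(y)\int FW=\sum_{i=0}^{m-1}\int F\,(\eta^{*i}*F)-p(y)\int(\eta^{*m}*F)\,W .
\]
We have $\hat F=\mathrm i\,a\cdot\nabla\hat\eta$, and $|\hat\eta|<1$ away from the origin. By Plancherel's theorem, dominated convergence and radial symmetry, the sum tends to
\[
\frac1{(2\pi)^d}\int\frac{(a\cdot\nabla\hat\eta)^2}{1-\hat\eta}\,d\theta=\kappa\,a\cdot a
\]
as $m\to\infty$. To treat the last term, convolve $W$ with a compactly supported mollifier. By \eqref{eq:A5}, this writes $W=W_1+W_2$ with $\nabla W_1\in L^2$ and $W_2\in L^2$. Moreover $F=-a\cdot\nabla E$, where $E(\zeta)=\int_{|\zeta|}^\infty s\,\eta(s)\,ds$. Integrating by parts,
\[
\Big|\int(\eta^{*m}*F)\,W\Big|\le|a|\,\|\eta^{*m}*E\|_{L^2}\|\nabla W_1\|_{L^2}+\|\eta^{*m}*F\|_{L^2}\|W_2\|_{L^2}.
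\]
This tends to zero by Plancherel's theorem. So the limit in \eqref{eq:A6} equals $\kappa\,a\cdot a$ for every subsequence, which proves \eqref{eq:A4}.
\end{proof}

\end{document}
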